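\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\mfl}{\mathfrak{l}}
\newcommand{\mfsl}{\mathfrak{sl}}
\newcommand{\mfso}{\mathfrak{so}}
\newcommand{\mfsp}{\mathfrak{sp}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\tJ}{\widetilde{J}}
\newcommand{\Ycr}{Y^{\mathrm{cr}}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\sA}{\mathsf{A}}
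\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Tr}{Tr}

\title{A short proof of the equivalence of three presentations of Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a filtered deformation of $U(\g[s])$ is the Yangian of $\g$, in its
$J$-presentation, as soon as it contains a lift of $\g s$ satisfying one commutativity
condition. We check this condition in the current presentation for every simple Lie
algebra $\g$, and in the $RTT$-presentation for orthogonal and symplectic $\g$. This gives
a short proof of the isomorphisms stated by Drinfeld and proved by Guay, Regelskis and
Wendlandt, and of the resulting comparison of Drinfeld polynomials.
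\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

To compare two presentations of an algebra, one has to decide from which of them to map,
and the amount of work can depend greatly on this decision. The Yangian of a complex simple
Lie algebra $\g$ is a case in point. It has the $J$-presentation of \cite{Dr1}, in which the
coproduct is explicit; the current presentation of \cite{Dr2}, which is adapted to highest
weight theory; and the $RTT$-presentation, which comes from a solution of the Yang--Baxter
equation. In this paper all comparisons start from the first of these.

Drinfeld announced the equivalence of the three presentations in \cite[Theorem 6]{Dr1} and
\cite[Theorem 1]{Dr2}. Guay, Regelskis and Wendlandt proved that the $J$ and current
presentations agree for every $\g$ \cite[Theorem 2.6]{GRW}, and that the $J$ and
$RTT$-presentations agree for $\mfso_N$ and $\mfsp_N$
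\cite[Theorem 3.16, Proposition 3.19]{GRW}. Wendlandt \cite{We} extended the second result to
all $\g$ by means of the universal $R$-matrix. The Gauss decomposition connects the $RTT$ and
current presentations directly, see \cite{BK} for type A and \cite{JLM} for types B, C and D.

We give a new proof of these results of \cite{GRW}, with the same explicit maps and with no
restriction on the rank: see Theorems \ref{T:cr}, \ref{T:RTT} and \ref{T:R}. The only results
on Yangians that we quote in order to obtain the isomorphisms are the
Poincar\'e--Birkhoff--Witt (PBW) theorems for the current and $RTT$-presentations. Each
concerns a single presentation, and both are quoted in the same way in \cite{GRW}; we make no
claim to simplify them. The argument of \cite{GRW} uses in addition the minimal presentation of
\cite{Le2,GNW}, the coproduct computation of \cite{GNW}, and a PBW theorem for the
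$J$-presentation that rests on the classification of the co-Poisson Hopf ideals of $U(\g[s])$.
We invoke none of these, and the last one comes out as a consequence. The long computations
with the generators $F_{ij}$ in \cite[\S3.6]{GRW} and the solution of the intertwining
equation in \cite[\S3.4]{GRW} are not needed either.

Section \ref{S:J} applies to any simple $\g$. Its main point is Proposition \ref{P:crit}:
Drinfeld's cubic relation is equivalent, by two elementary identities, to the commutativity of
certain elements $\tJ(h)$ indexed by the Cartan subalgebra. This yields a criterion for
recognizing the Yangian (Theorem \ref{T:rec}). In the current presentation the $\tJ(h)$
commute by definition, so that it only remains to construct the map $J$, and this reduces to
rank one. The case $\g=\mfsl_2$ of Proposition \ref{P:crit} is in the Appendix. The
commutativity conditions themselves are not new: they are among the relations of \cite{Le2},
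and are derived from Drinfeld's relations in \cite{GRW}. The closest result to Theorem
\ref{T:rec} is the uniqueness theorem of Gautam, Wendlandt and Xu \cite{GWX}, who derive
equivalent conditions from the coproduct of a quantization of $\g[s]$. No coproduct enters the
proofs of Section \ref{S:J}.

In Section \ref{S:BCD} we apply the criterion to the $RTT$-presentation, and afterwards
identify the resulting isomorphism with the one defined by the universal $R$-matrix. Section
\ref{S:rep} deduces the relation between the two families of Drinfeld polynomials.

\section{The \texorpdfstring{$J$}{J}-presentation and the current presentation}\label{S:J}

Let $\g$ be a complex simple Lie algebra with a nondegenerate invariant form $(\cdot,\cdot)$, a
Cartan subalgebra $\h$, positive roots $\Delta^+$ and simple roots $\al_i$. For all roots $\al$,
choose $x_\al\in\g_\al$ with $(x_\al,x_{-\al})=1$ and put $h_\al=[x_\al,x_{-\al}]$, so that
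$(h_\al,h)=\al(h)$. We write $x_\al^\pm=x_{\pm\al}$ for $\al\in\Delta^+$, and
$x_i^\pm=x^\pm_{\al_i}$, $h_i=h_{\al_i}$. The standard basis of $\mfsl_2$ is $e,f,h$. Let
$\{X_\la\}$ be an orthonormal basis of $\g$ and $\Omega=\sum_\la X_\la\ot X_\la$. We set
\[
\{a,b\}=ab+ba,\qquad
\{a_1,a_2,a_3\}=\tfrac1{24}\sum_{\sigma\in\mathfrak S_3}a_{\sigma(1)}a_{\sigma(2)}a_{\sigma(3)} .
\]
An algebra receiving a homomorphism from $U(\g)$ is a $\g$-module under the commutator. A
homomorphism of $\g$-modules will be called an \emph{equivariant} map.

\subsection{The \texorpdfstring{$J$}{J}-presentation}

\begin{definition}[\cite{Dr1}]
Let $\zeta\in\C$ and $a_{\la\mu\nu}(x,y,z)=([x,X_\la],[[y,X_\mu],[z,X_\nu]])$. The Yangian
$Y_\zeta(\g)$ is generated by elements $x$ and $J(x)$, $x\in\g$. The relations say that
$x\mapsto x$ is a Lie algebra homomorphism, that $J$ is equivariant, and that
\begin{equation}\label{J2}
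[J(x),[J(y),z]]-[x,[J(y),J(z)]]=\zeta^2\sum_{\la,\mu,\nu}a_{\la\mu\nu}(x,y,z)\{X_\la,X_\mu,X_\nu\}.
\end{equation}
For $\g=\mfsl_2$ one imposes, in place of \eqref{J2},
\begin{multline}\label{J3}
[[J(x),J(y)],[z,J(w)]]+[[J(z),J(w)],[x,J(y)]]\\
=\zeta^2\sum_{\la,\mu,\nu}\big(a_{\la\mu\nu}(x,y,[z,w])+a_{\la\mu\nu}(z,w,[x,y])\big)
\{X_\la,X_\mu,J(X_\nu)\}.
\end{multline}
\end{definition}

Let $A$ be any algebra with a homomorphism $U(\g)\to A$ and an equivariant map $J:\g\to A$. For
$h\in\h$ put
\[
q(h)=\tfrac14\sum_{\al\in\Delta^+}\al(h)\{x_\al^+,x_\al^-\},\qquad \tJ(h)=J(h)-\zeta q(h).
\]
We say that $J$ is \emph{admissible} if
\begin{align}
[\tJ(h),\tJ(h')]&=0\quad\text{for all }h,h'\in\h &&(\g\neq\mfsl_2),\label{C1}\\
\big[t,[[t,e],[t,f]]\big]&=0\quad\text{for }t=\tJ(h) &&(\g=\mfsl_2).\label{C2}
\end{align}

\begin{proposition}\label{P:crit}
The map $J$ satisfies \eqref{J2}, or \eqref{J3} when $\g=\mfsl_2$, if and only if it is
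admissible.
\end{proposition}

We use the following lemma. It is a variant of Kostant's theorem \cite{Ko} that the kernel of
the bracket $\Lambda^2\g\to\g$ is spanned by commuting pairs.

\begin{lemma}\label{L:bracket}
Let $b:\g\ot\g\to M$ be an equivariant map which vanishes on $\h\ot\h$. Then
$b(x,y)=K([x,y])$ for a linear map $K:\g\to M$. In particular, $b=0$ if $b$ is symmetric.
\end{lemma}

\begin{proof}
We may assume that $b$ is onto, so that the adjoint group $G$ acts on $M$. The map
$x\mapsto b(x,x)$ vanishes on the dense set $G\cdot\h$, hence $b$ is alternating.

Acting by $x_\al$ on $b(h,h')=0$ gives $\al(h)b(h',x_\al)=\al(h')b(h,x_\al)$. Thus
$b(h,x_\al)=\al(h)K(x_\al)$ for a linear map $K$ on $\bigoplus_\al\g_\al$. If $\be\ne\pm\al$,
choose $h$ with $\al(h)=0$ and $\be(h)=1$. Acting by $x_\be$ on $b(h,x_\al)=0$ gives
$b(x_\be,x_\al)=b(h,[x_\be,x_\al])=K([x_\be,x_\al])$. So $b$ factors through the bracket in every
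nonzero weight. If $Z$ is the kernel of $\Lambda^2\g\to\g$, then $b(Z)$ has only the weight zero
and is therefore a trivial module. Every invariant form on $\g$ is symmetric, so $\Lambda^2\g$
has no trivial summand, and $b(Z)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:crit}]
We take $\g\ne\mfsl_2$ here and treat $\mfsl_2$ in Appendix \ref{S:app}. Identify $S(\g)$ with the
polynomial functions of $\xi\in\g$ by $x\mapsto(x,\xi)$, and let $\sym:S(\g)\to U(\g)$ be the
symmetrization map. Define alternating equivariant maps $p$ and $b$, with values in $S^3(\g)$ and
$A$, by
\[
p(x,y)(\xi)=(\xi,[[x,\xi],[y,\xi]]),\qquad b(x,y)=[J(x),J(y)]-\tfrac{\zeta^2}{12}\sym p(x,y).
\]

\noindent\emph{Step 1: Relation \eqref{J2} is equivalent to $\sum_{\rm cyc}b(x,[y,z])=0$.}
(For the reading of \eqref{J2} as a cocycle condition, compare \cite[\S2.1.2]{Ma}.)

By equivariance, the left side of \eqref{J2} is $\sum_{\rm cyc}[J(x),J([y,z])]$. Put $Dx=[x,\xi]$
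and $\omega(x,y,z)=(x,[y,z])$. The right side is $\zeta^2/4$ times the symmetrization of the
function $\xi\mapsto\omega(Dx,Dy,Dz)$. Let $D_k$ denote $D$ acting on the $k$-th argument of a
trilinear form. The operator $D_1+D_2+D_3$ kills $\omega$, and it divides
$D_1^3+D_2^3+D_3^3-3D_1D_2D_3$. Hence
\[
\omega(Dx,Dy,Dz)=\tfrac13\sum_{\rm cyc}(D^3x,[y,z]).
\]
Since $(D^3x,y)=-([Dx,\xi],Dy)=p(x,y)(\xi)$, the assertion follows.

\medskip
\noindent\emph{Step 2: $[q(h),q(h')]=-\tfrac1{12}\sym p(h,h')$ in $U(\g)$.}

Write the commutator as $\sym(P_3+P_2+P_1+P_0)$ with $P_k\in S^k(\g)$. The antipode of $U(\g)$
acts on $\sym S^k(\g)$ by $(-1)^k$. It fixes $q(h)$ and $q(h')$, so it negates their commutator,
and $P_2=P_0=0$. The term $P_1$ has weight zero, so it lies in $\h$. As in \cite{GRW}, we remove
it with the Chevalley involution: this automorphism fixes $q(h)$ and $q(h')$ and is $-1$ on $\h$,
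so $P_1=0$.

Let $\eps_\al=\pm1$ be the sign of the root $\al$, and let $\xi_\al=(\xi,x_{-\al})x_\al$. The term
$P_3$ is the Poisson bracket of the symbols of $q(h)$ and $q(h')$, and the derivative of the first
symbol with respect to $x_\al$ is $\frac12\eps_\al\al(h)x_{-\al}$. Summing over all pairs of
roots, we get
\[
P_3(\xi)=\tfrac14\sum_{\al,\be}\eps_\al\eps_\be\,c_{\al\be},\qquad
p(h,h')(\xi)=\sum_{\al,\be}c_{\al\be},
\]
where $c_{\al\be}=\frac12\big(\al(h)\be(h')-\be(h)\al(h')\big)(\xi,[\xi_\al,\xi_\be])$. This
coefficient vanishes unless $\ga=-\al-\be$ is a root. In that case
$(\xi,[\xi_\al,\xi_\be])=\omega(\xi_\al,\xi_\be,\xi_\ga)$, and so
$c_{\al\be}=c_{\be\ga}=c_{\ga\al}$. The signs of $\al,\be,\ga$ are not all equal, which gives
$\eps_\al\eps_\be+\eps_\be\eps_\ga+\eps_\ga\eps_\al=-1$. Averaging over cyclic permutations, we
obtain $P_3=-\frac1{12}p(h,h')$.

\medskip
\noindent\emph{Step 3: Conclusion.} The expression
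\[
[J(h),q(h')]=\tfrac14\sum_{\al\in\Delta^+}\al(h)\al(h')
\big(\{J(x_\al^+),x_\al^-\}-\{x_\al^+,J(x_\al^-)\}\big)
\]
is symmetric in $h$ and $h'$. Together with Step 2 this gives
\[
[\tJ(h),\tJ(h')]=[J(h),J(h')]+\zeta^2[q(h),q(h')]=b(h,h').
\]
If \eqref{C1} holds, then $b(x,y)=K([x,y])$ by Lemma \ref{L:bracket}, and the sum in Step 1
vanishes by the Jacobi identity. Conversely, for $(x,y,z)=(h,x_\al,x_{-\al})$ that sum equals
$b(h,h_\al)$, so \eqref{J2} implies \eqref{C1}.
\end{proof}

We also need a presentation of the Lie algebra $\g[s]$. It is known: in \cite[\S2.4]{GWX} it is
deduced from \cite{Le2,GNW}. Here is a direct proof.

\begin{lemma}\label{L:current}
Let $L$ be the Lie algebra generated by $\g$ and by elements $x^{(1)}$ depending linearly on
$x\in\g$, with relations $[x,y^{(1)}]=[x,y]^{(1)}$ and $[h^{(1)},h'^{(1)}]=0$ for $h,h'\in\h$. If
$\g=\mfsl_2$, add the relation $[h^{(1)},[e^{(1)},f^{(1)}]]=0$. Then $x\mapsto x$,
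$x^{(1)}\mapsto xs$ is an isomorphism $L\to\g[s]$.
\end{lemma}

\begin{proof}
The map is graded and surjective, and it is bijective in degrees $0$ and $1$. Let $n\ge2$ and
suppose it is bijective in degrees $a<n$. Let $x^{(a)}$ be the preimage of $xs^a$, so that
$[x^{(a)},y^{(b)}]=[x,y]^{(a+b)}$ when $a+b<n$. Since $L_n=[L_1,L_{n-1}]$, Lemma \ref{L:bracket}
gives $\dim L_n\le\dim\g$ once we know that $[h^{(1)},h_\al^{(n-1)}]=0$ for all $h\in\h$ and all
roots $\al$. This is a defining relation if $n=2$, or if $n=3$ and $\g=\mfsl_2$.

In the other cases put $m_b=[x_\al^{(b)},x_{-\al}^{(n-b)}]$ for $0<b<n$. If $a,b\ge1$ and $a+b<n$,
the Jacobi identity gives
\[
[h^{(a)},h_\al^{(n-a)}]=\big[h^{(a)},[x_\al^{(b)},x_{-\al}^{(n-a-b)}]\big]=\al(h)(m_{a+b}-m_b).
\]
Taking $a=1$ shows that $z_\al=m_{b+1}-m_b$ does not depend on $b$. Therefore
\begin{equation}\label{z}
[h^{(a)},h_\al^{(n-a)}]=a\,\al(h)\,z_\al\qquad(1\le a\le n-2),
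\end{equation}
and we must show that $z_\al=0$. If $n\ge4$, take $h=h_\al$ and add the cases $a=2$ and $a=n-2$.
The left sides cancel, so $nz_\al=0$.

If $n=3$, the rank is at least two, so there are roots $\be,\ga$ with $\al+\be+\ga=0$. By
\eqref{z}, $\al(h)z_\al+\be(h)z_\be+\ga(h)z_\ga=0$ for all $h$. As $\al$ and $\be$ are linearly
independent, $z_\al=z_\be=z_\ga$. Next, $[x_\be,x_\ga]=cx_{-\al}$, where
$c=(x_\al,[x_\be,x_\ga])\ne0$ is invariant under cyclic permutations. The Jacobi identity for
$x_\al^{(1)},x_\be^{(1)},x_\ga^{(1)}$ thus reads
$\sum_{\delta\in\{\al,\be,\ga\}}[x_\delta^{(1)},x_{-\delta}^{(2)}]=0$, and the same holds for the
opposite roots. Since
$z_\delta=-[x_\delta^{(1)},x_{-\delta}^{(2)}]-[x_{-\delta}^{(1)},x_\delta^{(2)}]$, we get
$z_\al+z_\be+z_\ga=0$. Hence $z_\al=0$.
\end{proof}

\begin{theorem}\label{T:rec}
Let $A=\bigcup_{r\ge0}A_r$ be a filtered algebra with $\gr A=U(\g[s])$, graded by the degree in
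$s$; in particular $A_0=U(\g)$. Let $J:\g\to A_1$ be an admissible equivariant map such that
$J(x)$ has symbol $xs$. Then $x\mapsto x$, $J(x)\mapsto J(x)$ is an isomorphism
$Y_\zeta(\g)\to A$.
\end{theorem}

\begin{proof}
The homomorphism exists by Proposition \ref{P:crit}. It is filtered if we set $\deg x=0$ and
$\deg J(x)=1$. By the same proposition, \eqref{C1} or \eqref{C2} holds in $Y_\zeta(\g)$. Taking
leading terms, we see that the symbols of the generators satisfy the relations of Lemma
\ref{L:current}. We obtain homomorphisms
\[
U(\g[s])\twoheadrightarrow\gr Y_\zeta(\g)\longrightarrow\gr A=U(\g[s])
\]
whose composite is the identity on the generators $x$ and $xs$. So both are bijective, and hence
so is $Y_\zeta(\g)\to A$.
\end{proof}

\subsection{The current presentation}

\begin{definition}[\cite{Dr2}]
The algebra $\Ycr_\zeta(\g)$ has generators $x_{ir}^\pm$, $h_{ir}$ with $r\ge0$, and relations
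\begin{gather}
[h_{ir},h_{jk}]=0,\qquad [h_{i0},x_{jk}^\pm]=\pm(\al_i,\al_j)x_{jk}^\pm,\qquad
[x_{ir}^+,x_{jk}^-]=\delta_{ij}h_{i,r+k},\label{cr1}\\
[h_{i,r+1},x_{jk}^\pm]-[h_{ir},x_{j,k+1}^\pm]
=\pm\tfrac\zeta2(\al_i,\al_j)\{h_{ir},x_{jk}^\pm\},\label{cr2}\\
[x_{i,r+1}^\pm,x_{jk}^\pm]-[x_{ir}^\pm,x_{j,k+1}^\pm]
=\pm\tfrac\zeta2(\al_i,\al_j)\{x_{ir}^\pm,x_{jk}^\pm\},\label{cr3}\\
\sum_{\sigma\in\mathfrak S_m}\ad(x^\pm_{i,r_{\sigma(1)}})\cdots\ad(x^\pm_{i,r_{\sigma(m)}})\,x_{jk}^\pm=0
\qquad\Big(i\ne j,\ m=1-\tfrac{2(\al_i,\al_j)}{(\al_i,\al_i)}\Big).\notag
\end{gather}
\end{definition}

\begin{theorem}[\cite{Le1}; see also {\cite[Appendix B]{FT}}]\label{T:PBWcr}
Filter $\Ycr_\zeta(\g)$ by $\deg x_{ir}^\pm=\deg h_{ir}=r$. There is an isomorphism
$U(\g[s])\to\gr\Ycr_\zeta(\g)$ sending $x_i^\pm s^r$ and $h_is^r$ to the symbols of $x_{ir}^\pm$
and $h_{ir}$.
\end{theorem}

Accordingly we identify $x_{i0}^\pm$ and $h_{i0}$ with $x_i^\pm$ and $h_i$. Define a linear map
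$t:\h\to\Ycr_\zeta(\g)$ by $t(h_i)=h_{i1}-\frac\zeta2h_i^2$. Relations \eqref{cr1} and
\eqref{cr2} with $r=0$ give
\begin{equation}\label{shift}
[t(h),x_{ik}^\pm]=\pm\al_i(h)\,x_{i,k+1}^\pm .
\end{equation}

\subsection{Equivalence of the two presentations}

\begin{theorem}[{\cite[Theorem 1]{Dr2}, \cite[Theorem 2.6]{GRW}}]\label{T:cr}
There is an isomorphism $\Ycr_\zeta(\g)\to Y_\zeta(\g)$ which is the identity on $\g$ and sends
$h_{i1}\mapsto J(h_i)-\zeta v_i$ and $x_{i1}^\pm\mapsto J(x_i^\pm)-\zeta w_i^\pm$, where
\[
v_i=q(h_i)-\tfrac12h_i^2,\qquad
w_i^\pm=\pm\tfrac14\sum_{\al\in\Delta^+}\{[x_i^\pm,x_\al^\pm],x_\al^\mp\}-\tfrac14\{x_i^\pm,h_i\}.
\]
\end{theorem}

We construct the inverse map. For a root $\al$ let $\mfl_\al=\g_{-\al}\oplus\h\oplus\g_\al$, and
write $\mfl_i=\mfl_{\al_i}$. The next lemma reduces the construction of $J$ to these subalgebras.
The Weyl group is used in a similar way in \cite[\S3]{GNW}.

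\begin{lemma}\label{L:glue}
Let $M$ be a $\g$-module and $\phi:\h\to M$ a linear map. If $\phi$ extends to a map of
$\mfl_i$-modules $\phi_i:\mfl_i\to M$ for every $i$, then it extends to an equivariant map
$J:\g\to M$, and $J$ restricts to $\phi_i$ on $\mfl_i$.
\end{lemma}

\begin{proof}
The vectors on which every $x_i^\pm$ acts nilpotently form a submodule containing $\phi(\h)$, and
we replace $M$ by it. The usual lifts
$n_i=\exp(x_i^+)\exp\big({-}\tfrac{2}{(\al_i,\al_i)}x_i^-\big)\exp(x_i^+)$ of the simple
reflections then act compatibly on $\g$ and $M$. Since $n_i$ commutes with $\phi_i$, it commutes
with $\phi$. Conjugating the $\phi_i$ by products of the $n_j$, we extend $\phi$ to a map of
$\mfl_\al$-modules $\mfl_\al\to M$ for every root $\al$. These extensions define a linear map $J$
on $\g$, which is determined by $J([h,x_\al])=-x_\al\phi(h)$.

It remains to check that $x_\be J(x_\al)=J([x_\be,x_\al])$ for $\be\ne\pm\al$. Choose $h$ with
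$\al(h)=1$ and $\be(h)=0$. Then $x_\be\phi(h)=0$, and
\[
x_\be J(x_\al)=-x_\be x_\al\phi(h)=-[x_\be,x_\al]\phi(h)=J([h,[x_\be,x_\al]])=J([x_\be,x_\al]).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:cr}]
\emph{Step 1: The map $\phi=t+\zeta q$ extends to an equivariant map $J:\g\to\Ycr_\zeta(\g)$.}

Fix $i$ and put $c=(\al_i,\al_i)$. The spaces $\bigoplus_{\al\in\Delta^+\setminus\{\al_i\}}\g_{\pm\al}$
are dual $\mfl_i$-modules, so $\sum_{\al\in\Delta^+\setminus\{\al_i\}}x_\al^+\ot x_\al^-$ is
$\mfl_i$-invariant. Hence
\[
\mu(x)=\tfrac14\sum_{\al\in\Delta^+\setminus\{\al_i\}}\{[x,x_\al^+],x_\al^-\}
=-\tfrac14\sum_{\al\in\Delta^+\setminus\{\al_i\}}\{[x,x_\al^-],x_\al^+\}\qquad(x\in\mfl_i)
\]
is a map of $\mfl_i$-modules. Define a second map on $\mfl_i$ by
\[
\psi(h)=t(h)+\tfrac\zeta4\al_i(h)\{x_i^+,x_i^-\},\qquad
\psi(x_i^\pm)=x_{i1}^\pm-\tfrac\zeta4\{x_i^\pm,h_i\}.
\]
It preserves weights. By \eqref{shift}, \eqref{cr3} and \eqref{cr1} respectively,
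\begin{align*}
[\psi(h),x_i^\pm]&=\pm\al_i(h)\,x_{i1}^\pm\mp\tfrac\zeta4\al_i(h)\{x_i^\pm,h_i\}
=\pm\al_i(h)\,\psi(x_i^\pm),\\
[\psi(x_i^\pm),x_i^\pm]&=\pm\tfrac{\zeta c}2(x_i^\pm)^2\mp\tfrac{\zeta c}2(x_i^\pm)^2=0,\\
[\psi(x_i^\pm),x_i^\mp]&=\pm\big(h_{i1}-\tfrac\zeta2h_i^2+\tfrac{\zeta c}4\{x_i^+,x_i^-\}\big)
=\pm\psi(h_i).
\end{align*}
So $\psi$ is also a map of $\mfl_i$-modules. Since $\psi+\zeta\mu$ extends $\phi$, Lemma
\ref{L:glue} provides $J$, and
\begin{equation}\label{Jcr}
J(h_i)=h_{i1}+\zeta v_i,\qquad J(x_i^\pm)=x_{i1}^\pm+\zeta w_i^\pm .
\end{equation}

\noindent\emph{Step 2: Theorem \ref{T:rec} applies to $J$.}

The element $J(x)$ has filtration degree one and symbol $xs$ for $x\in\h$, hence for all $x\in\g$
by equivariance. We have $\tJ=t$, so \eqref{C1} holds because the $h_{ir}$ commute. For
$\g=\mfsl_2$, the element $[[t(h),e],[t(h),f]]$ is a multiple of $[x_{i1}^+,x_{i1}^-]=h_{i2}$, so
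\eqref{C2} holds for the same reason. Theorems \ref{T:PBWcr} and \ref{T:rec} give an isomorphism
$Y_\zeta(\g)\to\Ycr_\zeta(\g)$. By \eqref{Jcr}, its inverse is the required map.
\end{proof}

The proof also shows that $\gr Y_\zeta(\g)\cong U(\g[s])$, which is \cite[Proposition 2.2]{GRW}.

\section{Yangians of orthogonal and symplectic type}\label{S:BCD}

For $\zeta\ne0$, rescaling $J$ and the spectral parameter reduces everything below to $\zeta=1$.
We fix this value and drop it from the notation. In Drinfeld's Hopf structure on $Y(\g)$, the
elements of $\g$ are primitive, the counit kills $x$ and $J(x)$, and
\begin{equation}\label{cop}
\Delta(J(x))=J(x)\ot1+1\ot J(x)+\tfrac12[x\ot1,\Omega].
\end{equation}

\subsection{The \texorpdfstring{$RTT$}{RTT}-presentation}

We follow the conventions of \cite{AMR,GRW}. Let $\g_N$ be $\mfso_N$ with $N\ge3$, or $\mfsp_N$,
where $N=2n$ or $2n+1$. For $\mfso_4=\g'\oplus\g''$, which is not simple, $Y(\mfso_4)$ means
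$Y(\g')\ot Y(\g'')$. Indices run from $-n$ to $n$, omitting $0$ if $N$ is even. In the orthogonal
case put $\theta_{ij}=1$ and $\ka=N/2-1$. In the symplectic case put
$\theta_{ij}=\operatorname{sign}(i)\operatorname{sign}(j)$ and $\ka=N/2+1$.

Let $E_{ij}^t=\theta_{ij}E_{-j,-i}$. Then $\g_N$ is spanned by the matrices
$F_{ij}=E_{ij}-E_{ij}^t$, subject only to the linear relations $F_{ij}=-\theta_{ij}F_{-j,-i}$. The
$F_{aa}$ span $\h$, and the $F_{ij}$ with $i<j$ span the positive root spaces. We use the form
$\frac12\Tr(xy)$, for which $\Omega=\frac12\sum_{i,j}F_{ij}\ot F_{ji}$. Set
\[
R(u)=I-\frac Pu+\frac Q{u-\ka},\qquad P=\sum_{i,j}E_{ij}\ot E_{ji},\qquad
Q=\sum_{i,j}\theta_{ij}E_{ij}\ot E_{-i,-j}.
\]

\begin{definition}
The algebra $Y^R(\g_N)$ is generated by the coefficients of the series
$t_{ij}(u)=\delta_{ij}+\sum_{r\ge1}t_{ij}^{(r)}u^{-r}$. In terms of
$T(u)=\sum_{i,j}E_{ij}\ot t_{ij}(u)=\sum_rT^{(r)}u^{-r}$, its relations are
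\begin{gather}
R(u-v)T_1(u)T_2(v)=T_2(v)T_1(u)R(u-v),\label{RTT}\\
T(u)\,T^t(u+\ka)=T^t(u+\ka)\,T(u)=I.\label{unit}
\end{gather}
It is a Hopf algebra with $\Delta(t_{ij}(u))=\sum_kt_{ik}(u)\ot t_{kj}(u)$ and counit
$T(u)\mapsto I$.
\end{definition}

\begin{theorem}[{\cite[Theorem 3.6]{AMR}}]\label{T:PBWR}
Filter $Y^R(\g_N)$ by $\deg t_{ij}^{(r)}=r-1$. There is an isomorphism
$U(\g_N[s])\to\gr Y^R(\g_N)$ sending $F_{ij}s^{r-1}$ to the symbol of $t_{ij}^{(r)}$.
\end{theorem}

We identify $t_{ij}^{(1)}$ with $F_{ij}$ and write $F=T^{(1)}$. The coefficient of $u^{-1}$ in
\eqref{RTT} is
\begin{equation}\label{Ft}
[F_{ij},t_{kl}(v)]=\delta_{jk}t_{il}(v)-\delta_{il}t_{kj}(v)
+\theta_{ij}\delta_{j,-l}t_{k,-i}(v)-\theta_{ij}\delta_{i,-k}t_{-j,l}(v).
\end{equation}
If $k\ne-i$ and $l\ne-j$, then $Q$ does not contribute to the coefficient of $E_{ij}\ot E_{kl}$ in
\eqref{RTT}, which reads
\begin{equation}\label{gl}
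(u-v)[t_{ij}(u),t_{kl}(v)]=t_{kj}(u)t_{il}(v)-t_{kj}(v)t_{il}(u).
\end{equation}
Taking $i=j=a$ and the coefficient of $u^{-1}$, we find
\begin{equation}\label{t2}
[t_{aa}^{(2)},t_{kl}(v)]=(\delta_{ka}-\delta_{la})\,v\,t_{kl}(v)+F_{ka}t_{al}(v)-t_{ka}(v)F_{al}
\qquad(k,l\ne-a).
\end{equation}

\subsection{Equivalence with the \texorpdfstring{$J$}{J}-presentation}

\begin{theorem}[{\cite[Proposition 3.19]{GRW}}]\label{T:RTT}
There is an isomorphism of Hopf algebras $Y(\g_N)\to Y^R(\g_N)$ given by
\[
F_{ij}\mapsto t_{ij}^{(1)},\qquad
J(F_{ij})\mapsto t_{ij}^{(2)}-\tfrac12\sum_kt_{ik}^{(1)}t_{kj}^{(1)}.
\]
\end{theorem}

Steps 2 and 3 below are small pieces of the Gauss decomposition for the Yangian of
$\mathfrak{gl}_n$ (compare \cite{BK}), which we verify directly.

\begin{proof}
Let $M=T^{(2)}-\frac12F^2$.

\medskip
\noindent\emph{Step 1: $J(F_{ij})=M_{ij}$ defines an equivariant map $\g_N\to Y^R(\g_N)$.}

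The bracket of $\g_N$ gives $\sum_k[F_{ik},F_{kj}]=2\ka F_{ij}$, that is, $(F^2)^t=F^2-2\ka F$. The
coefficient of $u^{-2}$ in \eqref{unit} gives $T^{(2)}+(T^{(2)})^t=F^2-\ka F$. Hence $M+M^t=0$, and
$J$ is well defined. By \eqref{Ft}, applying $\ad F_{ij}$ to the entries of $T(v)$ amounts to
taking the commutator of $T(v)$ with a constant matrix. Both operations are derivations, so they
agree on $M$ as well. The entries of $M$ therefore transform like those of $F$. Clearly $J(x)$ has
symbol $xs$.

\medskip
\noindent\emph{Step 2: The elements $\tJ(h)$ commute.}

We have $\sum_{\al\in\Delta^+}x_\al^+\ot x_\al^-=\frac12\sum_{k<l}F_{kl}\ot F_{lk}$, and
$\ad F_{aa}$ acts on $F_{kl}$ by $\delta_{ak}-\delta_{al}+\delta_{a,-l}-\delta_{a,-k}$. Using the
symmetry $(k,l)\mapsto(-l,-k)$, we get
$q(F_{aa})=\frac14\sum_k\operatorname{sign}(k-a)\{F_{ak},F_{ka}\}$. Also
$(F^2)_{aa}=\frac12\sum_k\{F_{ak},F_{ka}\}+\ka F_{aa}$. Thus, for every index $a$,
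\begin{equation}\label{tJ}
\tJ(F_{aa})=t_{aa}^{(2)}-\tfrac12F_{aa}^2-\tfrac\ka2F_{aa}-\tfrac12\sum_{m>a}\{F_{am},F_{ma}\}.
\end{equation}
Up to an element of $U(\h)$, this is the weight zero element
$z_a=t_{aa}^{(2)}-\sum_{m>a}F_{ma}F_{am}$. For $k,l>a\ge1$, formulas \eqref{Ft} and \eqref{t2} give
\[
\sum_{m>a}[F_{ma}F_{am},t_{kl}(v)]=F_{ka}t_{al}(v)-t_{ka}(v)F_{al}=[t_{aa}^{(2)},t_{kl}(v)].
\]
So $z_a$ commutes with all $t_{kl}(v)$ with $k,l>a$, and in particular with $z_b$ for $b>a$. Hence
$\tJ(F_{11}),\dots,\tJ(F_{nn})$ commute.

\medskip
\noindent\emph{Step 3: Condition \eqref{C2} holds for $\mfso_3$ and $\mfsp_2$.}

For $\mfso_3$ take $(b,a)=(0,1)$. Put $e=F_{ba}$ and $f=F_{ab}$; their normalization is irrelevant
in \eqref{C2}. Let $y=t_{aa}^{(2)}-\frac12F_{aa}^2$, and let $\sA,\sB,\sC,\sD$ stand for
$t_{aa}(v),t_{ba}(v),t_{ab}(v),t_{bb}(v)$. With $w=v+\frac12$, formulas \eqref{Ft} and \eqref{t2}
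give $[f,\sA]=-\sC$, $[f,\sB]=\sA-\sD$ and
\[
[y,\sA]=0,\qquad [y,\sB]=e\sA-w\sB,\qquad [y,\sC]=w\sC-\sA f,\qquad [y,\sD]=e\sC-\sB f .
\]
It follows that $y$ commutes with $\sD-\sB\sA^{-1}\sC$, and hence with
\[
[f,\sB\sA^{-1}]=1-(\sD-\sB\sA^{-1}\sC)\sA^{-1}.
\]
It also follows that $(w+\ad y)(\sB\sA^{-1})=e$, so that
$\sB\sA^{-1}=\sum_{r\ge0}(-\ad y)^r(e)\,w^{-r-1}$. Therefore $y$ commutes with $[f,(\ad y)^re]$ for
all $r$.

By \eqref{tJ}, $t=\tJ(F_{aa})$ equals $y-\frac\ka2F_{aa}$. Each $(\ad t)^re$ is thus a linear
combination of the $(\ad y)^ke$, and $t$ commutes with $[f,(\ad t)^re]$ for all $r$. The case $r=1$
says that $[[t,e],[t,f]]=[f,(\ad t)^2e]$, and the case $r=2$ is then \eqref{C2}.

For $\mfsp_2$ we have $Q=I-P$ and $\ka=2$, so $R(2u)$ is a scalar multiple of $I-P/u$. Hence the
entries of $T(2u)$ satisfy \eqref{gl} for all indices. The first paragraph of this step applies to
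$T(2u)$ with $(b,a)=(-1,1)$. This only rescales $e$, $f$ and $y$, so the conclusion is the same.

\medskip
\noindent\emph{Step 4: The map is an isomorphism of algebras.}

For simple $\g_N$ this now follows from Theorems \ref{T:PBWR} and \ref{T:rec}. For
$\mfso_4=\g'\oplus\g''$, equivariance shows that $J(\g')$ commutes with $\g''$, and $J(\g'')$ with
$\g'$. So Step 2 gives $[J(h'),J(h'')]=0$ for Cartan elements of the two summands. As $\g'\ot\g''$
is irreducible, $[J(\g'),J(\g'')]=0$. Step 3 with $(b,a)=(\pm1,2)$ then gives \eqref{C2} for each
summand, because the part of $\tJ(F_{22})$ coming from the other summand contributes nothing to the
commutators. We get a homomorphism from $Y(\g')\ot Y(\g'')$, and it is bijective by the argument of
Theorem \ref{T:rec}.

\medskip
\noindent\emph{Step 5: The map respects the Hopf structures.}

In $Y^R(\g_N)$ the $F_{ij}$ are primitive, and
\[
\Delta(M_{ij})-M_{ij}\ot1-1\ot M_{ij}=\tfrac12\sum_k(F_{ik}\ot F_{kj}-F_{kj}\ot F_{ik})
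=\tfrac12[F_{ij}\ot1,\Omega],
\]
in agreement with \eqref{cop}. The counit kills $F_{ij}$ and $M_{ij}$. Finally, the antipode is
determined by the bialgebra structure.
\end{proof}

\subsection{Comparison with the universal \texorpdfstring{$R$}{R}-matrix}

Write $Y=Y(\g_N)$. Let $\Delta'$ be the opposite coproduct, and let $\tau_c$ be the automorphism of
$Y$ which fixes $\g_N$ and sends $J(x)$ to $J(x)+cx$. Drinfeld's universal $R$-matrix
\cite[Theorem 3]{Dr1} (see \cite{GTLW} for a construction) is a series
$\mcR(u)\in1+u^{-1}(Y\ot Y)[[u^{-1}]]$ such that
\begin{equation}\label{univ}
(\id\ot\Delta)\mcR(u)=\mcR_{12}(u)\mcR_{13}(u),\qquad
\mcR(u)\cdot(\id\ot\tau_u)\Delta'(y)=(\id\ot\tau_u)\Delta(y)\cdot\mcR(u)
\end{equation}
for all $y\in Y$. It was not needed above. It enters now because Drinfeld's formulation of the
isomorphism refers to it.

\begin{theorem}[{\cite[Theorem 6]{Dr1}, \cite[Theorem 3.16]{GRW}}]\label{T:R}
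The representation $\C^N$ of $\g_N$ extends to a representation $\rho$ of $Y$ with $\rho(J(x))=0$,
and $T(u)\mapsto(\rho\ot\id)\mcR(-u)$ defines an isomorphism of Hopf algebras $Y^R(\g_N)\to Y$.
\end{theorem}

\begin{proof}
Identify $Y^R(\g_N)$ with $Y$ by Theorem \ref{T:RTT}. Then $\tau_c$ is the automorphism
$T(v)\mapsto T(v-c)$, since the two agree on $F$ and $M$. The involution
$\varkappa:F_{ij}\mapsto-F_{ji}$ of $\g_N$ preserves the form. So $J(x)\mapsto J(\varkappa x)$
extends it to a Hopf involution of $Y$, which commutes with $\tau_c$. We shall construct $\rho$ and
prove that $(\rho\ot\id)\mcR(-u)$ equals $L(u)=(\id\ot\varkappa)T(u)$.

\medskip
\noindent\emph{Step 1: Construction of $\rho$.}

We use the standard representation given by the $R$-matrix. Recall from \cite[\S2]{AMR} that $R(u)$
satisfies the Yang--Baxter equation, and that $R^{t_1}(u+\ka)=R(-u)$ and $R(u)R(-u)=1-u^{-2}$. Let
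$g(v)=1+\frac12v^{-2}+\cdots$ be the series with $g(v)g(v+\ka)=(1-v^{-2})^{-1}$. Then
$\pi:T(v)\mapsto g(v)R(v)$ respects \eqref{RTT} and \eqref{unit}. It sends $F$ to $Q-P$, that is,
$F_{ij}$ to $-F_{ji}$. It sends $M$ to $\frac12+\ka Q-\frac12(P-Q)^2=0$. So we may take
$\rho=\pi\varkappa$.

\medskip
\noindent\emph{Step 2: Both series satisfy the same intertwining equation.}

Rewrite \eqref{RTT} as $T_1(u)\cdot T_2(v)R(v-u)=R(v-u)T_2(v)\cdot T_1(u)$, multiply by $g(v-u)$,
and expand in $v^{-1}$. Since $R_{12}=R_{21}$, the result is
\[
T(u)\cdot(\pi\tau_u\ot\id)\Delta'(y)=(\pi\tau_u\ot\id)\Delta(y)\cdot T(u)
\]
for $y=t_{kl}^{(r)}$, and hence for all $y\in Y$. Applying $\id\ot\varkappa$ and replacing $y$ by
$\varkappa(y)$, we get the same identity with $L$ and $\rho$ in place of $T$ and $\pi$. Put
$\omega_x=\frac12(\rho\ot\id)[x\ot1,\Omega]$. For $y=J(x)-ux$ the identity reads
\begin{equation}\label{int}
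L(u)\big(1\ot(J(x)-ux)-\omega_x\big)=\big(1\ot(J(x)-ux)+\omega_x\big)L(u).
\end{equation}
By \eqref{univ}, the series $(\rho\ot\id)\mcR(-u)$ also satisfies \eqref{int}.

\medskip
\noindent\emph{Step 3: The two series are equal.}

We adapt the uniqueness argument of \cite[Appendix B]{GTLW}. Suppose that the difference is
nonzero, with leading term $Zu^{-r}$. Both series have constant term $1$, and the entries of both
satisfy $\Delta(\ell_{ij})=\sum_k\ell_{ik}\ot\ell_{kj}$. So the entries of $Z$ are primitive. The
coefficient of $u^{1-r}$ in \eqref{int}, written for the difference, shows that they commute with
$\g_N$. By \eqref{cop}, $\Delta$ induces the usual coproduct on $\gr Y=U(\g_N[s])$. The symbol of a
nonzero entry of $Z$ would therefore be a nonzero $\g_N$-invariant element of $\g_N[s]$, and there
is none.
\end{proof}

\section{An application to Drinfeld polynomials}\label{S:rep}

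Identify the three algebras by Theorems \ref{T:cr} and \ref{T:RTT}. Label the simple roots by
$0\le i\le n-1$, so that $h_i=F_{bb}-F_{aa}$ with $(b,a)=(i,i+1)$. The exceptions are for $i=0$,
where $(b,a)=(-1,1)$ for $\mfsp_{2n}$ and $(b,a)=(-1,2)$ for $\mfso_{2n}$. Put
$d_i=(\al_i,\al_i)/2$ and $h_i(u)=1+\sum_rh_{ir}u^{-r-1}$.

A nonzero vector $\xi$ is a highest weight vector for $Y^R(\g_N)$ if $t_{kl}(u)\xi=0$ for $k<l$
and $t_{kk}(u)\xi=\la_k(u)\xi$ for scalar series $\la_k(u)$. It is one for $\Ycr(\g_N)$ if
$x_{ir}^+\xi=0$ and $h_i(u)\xi=\mu_i(u)\xi$ for scalar series $\mu_i(u)$. By
\cite[Corollary 5.19]{AMR} and \cite[Theorem 2]{Dr2}, the finite-dimensional irreducible modules
are parametrized by either of the tuples of monic polynomials $(P_1,\dots,P_n)$ and
$(Q_0,\dots,Q_{n-1})$ defined by
\[
\frac{\la_b(u)}{\la_a(u)}=\frac{P_{i+1}(u+d_i)}{P_{i+1}(u)},\qquad
\mu_i(u)=\frac{Q_i(u+d_i)}{Q_i(u)}.
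\]
In both settings, a tensor product of highest weight vectors is a highest weight vector, and the
polynomials multiply; see \cite[Lemma 5.17]{AMR} and \cite[Proposition 12.1.12]{CP}.

\begin{theorem}[{compare \cite[Theorem 4.5]{GRW}}]
Let $V$ be a module generated by a highest weight vector $\xi$ for $Y^R(\g_N)$. Then $\xi$ is a
highest weight vector for $\Ycr(\g_N)$. If $V$ is finite-dimensional and irreducible, then
$Q_i(u)=P_{i+1}(u+c_i)$. Here $c_0=\ka$ for $\mfsp_{2n}$ and $\mfso_{2n}$, and
$c_i=\frac12(n+\ka-i)$ in all other cases.
\end{theorem}

\begin{proof}
By Theorem \ref{T:PBWR}, $V$ is spanned by the monomials in the $t_{kl}^{(r)}$ with $k>l$, applied
to $\xi$. So the $\h$-weight of $\xi$ is maximal and has multiplicity one. This proves the first
assertion.

Write $\log\la_k(u)=\ell_ku^{-1}+\ell'_ku^{-2}+\cdots$. For $k>j$ we have
$\{F_{jk},F_{kj}\}\xi=[F_{jk},F_{kj}]\xi=m_{jk}(\ell_j-\ell_k)\xi$, where
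$m_{jk}=1-\theta_{jk}\delta_{j,-k}$. By \eqref{tJ}, $\tJ(F_{jj})$ acts on $\xi$ by
$\ell'_j-\frac\ka2\ell_j-\frac12\sum_{k>j}m_{jk}(\ell_j-\ell_k)$. Since
$\frac12(\ka+n-a+m_{ba})=c_i$, the element $\tJ(h_i)$ acts on $\xi$ by
$\ell'_b-\ell'_a-c_i(\ell_b-\ell_a)$. Now $\log h_i(u)=h_iu^{-1}+\tJ(h_i)u^{-2}+\cdots$, so
\[
\mu_i(u)=\frac{\la_b(u+c_i)}{\la_a(u+c_i)}+O(u^{-3}).
\]
This says that $Q_i(u)$ and $P_{i+1}(u+c_i)$ have the same degree and the same sum of roots. They
are therefore equal when all the $P_k$ have degree at most one. As in \cite{GRW}, the general case
follows by multiplicativity.
\end{proof}

\begin{remark}
For $\mfso_{2n+1}$ we obtain $c_0=\ka+\frac14$, whereas the arXiv text of \cite{GRW} that we follow
has $\ka+\frac n2$. The difference arises in Corollary 3.6 there: if $J(x)$ acts as $bx$, then
$J(h_i)$ acts on the highest weight vector of the $i$-th fundamental module by $d_ib$, not by $b$.
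As a check, the representation $\rho$ of $Y(\mfso_3)$ has $P_1(u)=(u-1)(u-\frac12)$ and
$Q_0(u)=(u-\frac14)(u+\frac14)$, so that $c_0=\frac34=\ka+\frac14$.
\end{remark}

\appendix

\section{Proof of Proposition \ref{P:crit} for \texorpdfstring{$\g=\mfsl_2$}{sl(2)}}\label{S:app}

Multiplying the form by $c$ has the same effect on \eqref{J3} and on $\tJ$ as dividing $\zeta$ by
$c$. We may therefore take $(x,y)=\Tr(xy)$. Write $Jx$ for $J(x)$, and put
$q=q(h)=\frac12\{e,f\}$ and $t=Jh-\zeta q$. We show that both \eqref{J3} and \eqref{C2} are
equivalent to
\begin{equation}\label{sl2}
[[Je,Jf],Jh]=\tfrac{\zeta^2}2\,h\,[Jh,q].
\end{equation}

\noindent\emph{Step 1: Relation \eqref{J3} is equivalent to \eqref{sl2}.}

Both sides of \eqref{J3} are alternating in $(x,y)$ and in $(z,w)$, and symmetric under the
exchange of the two pairs. The bracket $\Lambda^2\g\to\g$ is bijective, so their difference is a
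symmetric equivariant function of $[x,y]$ and $[z,w]$. By Lemma \ref{L:bracket}, relation
\eqref{J3} is equivalent to its case $x=z=e$, $y=w=f$, which is
\[
[[Je,Jf],Jh]=\zeta^2\sum_{\la,\mu,\nu}a_{\la\mu\nu}(e,f,h)\{X_\la,X_\mu,JX_\nu\}.
\]
Only the part of $a_{\la\mu\nu}$ symmetric in $\la,\mu$ matters. Since
$[[e,\xi],[f,\xi]]=-2(h,\xi)\xi$, this part is given by
\[
([e,\xi],[[f,\xi],[h,\eta]])=-2(h,\xi)(\xi,[h,\eta])
=4(h,\xi)\big((f,\xi)(e,\eta)-(e,\xi)(f,\eta)\big).
\]
So the sum is $4\{h,Je,f\}-4\{h,e,Jf\}$. If $a$ and $b$ have weights $2$ and $-2$, moving $h$ to the
left gives $24\{h,a,b\}=3h\{a,b\}-2[a,b]$. As $[Je,f]=[e,Jf]$, the sum equals
$\frac12h(\{Je,f\}-\{e,Jf\})=\frac12h[Jh,q]$.

\medskip
\noindent\emph{Step 2: Relation \eqref{C2} is equivalent to \eqref{sl2}.}

Write $[Jx,Jy]=K([x,y])$, with $K$ equivariant, and introduce the $\g$-invariant elements
\[
C=\sum_\la X_\la^2=2q+\tfrac12h^2,\qquad
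C'=\tfrac12\sum_\la\{X_\la,JX_\la\}=\tfrac12\big(\{e,Jf\}+\{f,Je\}+h\,Jh\big).
\]
The tensor $\sum_\la[h,X_\la]\ot X_\la$ is alternating, so $\sum_\la\{J[h,X_\la],JX_\la\}=0$. Hence
\[
2[Jh,C']=\sum_\la\{X_\la,K([h,X_\la])\}=-[C,K(h)].
\]
On elements of weight zero, $\ad t=\ad Jh-\frac\zeta2\ad C$. Since $[C,C']=0$, we obtain
\begin{equation}\label{tK}
[t,K(h)-\zeta C']=[Jh,K(h)].
\end{equation}
Now $[t,e]=2e_1$ and $[t,f]=-2f_1$, where $e_1=Je+\frac\zeta4\{e,h\}$ and
$f_1=Jf+\frac\zeta4\{f,h\}$. We have
\begin{align*}
[Je,\{f,h\}]+[\{e,h\},Jf]&=4h\,Jh-2\{f,Je\}-2\{e,Jf\}=6h\,Jh-4C',\\
[\{e,h\},\{f,h\}]&=4(h-1)^2ef-4(h+1)^2fe=4(h^3+h)-16hq .
\end{align*}
Consequently
\[
[e_1,f_1]=\big(K(h)-\zeta C'\big)+\tfrac\zeta2h\,Jh+\zeta ht+\tfrac{\zeta^2}4(h^3+h).
\]
The last two terms commute with $t$, and $[t,Jh]=\zeta[Jh,q]$. By \eqref{tK},
\[
[t,[e_1,f_1]]=[Jh,[Je,Jf]]+\tfrac{\zeta^2}2\,h\,[Jh,q],
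\]
which vanishes exactly when \eqref{sl2} holds. \qed

\end{document}
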